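\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\MM}{\mathscr{M}_\delta}
\newcommand{\FF}{\mathscr{F}}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp bounds for martingale-driven integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

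\begin{document}
\maketitle

\begin{abstract}
We study multiple integrals against martingales on a lattice, assuming only that the bracket is dominated by that of white noise and that the jumps are bounded. The largest possible $L^p$ norm of an $m$-fold integral is shown to be that of the corresponding Poisson integral, up to a factor $2^{m/2}$, and is computed up to constants depending on $m$ and $p$. For generalised convolutions we prove a power-counting criterion with no loss in the mesh size. The criterion depends on how well the bracket can be predicted, and it is necessary as well as sufficient for graphs without renormalised edges. This sharpens the two main theorems of Grazieschi, Matetski and Weber. It also corrects the second one: Gaussian power counting can fail when the bracket is merely bounded.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

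This article determines how large a multiple stochastic integral can be when all that is known about the driving martingale is a bound on its bracket and a bound on its jumps.

The question arises in scaling limits of interacting particle systems. After rescaling, such a system solves a singular SPDE on a lattice of mesh $\eps$, with a c\`adl\`ag martingale in place of the white noise. Passing to the limit by means of regularity structures \cite{Hai,EH} requires moment bounds, uniform in $\eps$, on certain polynomials in this martingale. For Gaussian noise they follow from hypercontractivity and the graph criterion of Hairer and Quastel \cite{HQ}, which Chandra and Shen \cite{CS} extended to stationary fields with controlled cumulants. For martingales, Mourrat and Weber \cite{MW} iterated the Burkholder--Davis--Gundy inequality instead. Grazieschi, Matetski and Weber \cite{GMW} developed this into a general theory. It has been applied to the Ising--Kac model in three dimensions \cite{GMW2} and, in a slightly refined form, to the weakly asymmetric exclusion process \cite{HMW}.

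There are two main results in \cite{GMW}. The first, Theorem~3.5 and its renormalised version Theorem~3.9, bounds iterated integrals by mixed norms of the kernel. The martingales must have finite variation and jumps of one fixed size, and two sites may never jump together. The domain must be bounded and the kernel differentiable in time. The estimate involves the derivative of the kernel and loses a power of $\eps$. The second, Theorem~4.3, treats kernels described by a graph, under the power-counting conditions of \cite{CS}. It inherits a loss $\eps^{-\kappa}$, so it gives no uniform bound when the jumps have critical size.

We remove these restrictions and losses, and prove matching lower bounds. Let $\MM$ be the class of martingales whose bracket is dominated by that of white noise and whose jumps have total mass at most $\delta$. Let $P\in\MM$ be the symmetric Poisson noise with jumps $\pm\delta$. Writing $J^M(F)$ for the $m$-fold integral against $M$, we show in Theorem~\ref{thm:compare} that
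\begin{equation}\label{eq:intro}
\|J^P(F)\|_{L^p}\le\sup_{M\in\MM}\|J^M(F)\|_{L^p}\le 2^{m/2}\|J^P(F)\|_{L^p}
\end{equation}
for every kernel $F$ and every $p\ge2$. Theorem~\ref{thm:explicit} evaluates this quantity up to constants depending on $m$ and $p$. Theorem~\ref{thm:contract} covers all the contracted integrals of \cite{GMW}, with optimal powers of $\delta$.

For graphs, one would like \cite[Thm.~4.3]{GMW} to hold without loss on the whole class $\MM$. This is false. Contracted variables are integrated against the bracket, which is random and can resonate with the noise. Proposition~\ref{prop:counter} shows that, for this reason, that theorem fails even under its own assumptions. Theorem~\ref{thm:graph} gives the correct criterion and a bound without loss. It contains a parameter $\theta$ measuring how well the bracket can be predicted in advance. The value $\theta=0$ is no assumption at all, and $\theta=(d+2)/2$ gives back the conditions of \cite{CS}. For graphs without renormalised edges the criterion is necessary and sufficient for every $\theta$, borderline cases included. With renormalised edges we prove sufficiency only.

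Several ideas in the proofs are borrowed. The norms and the induction in Theorem~\ref{thm:explicit} are those used by Gin\'e, Lata{\l}a and Zinn \cite{GLZ} for $U$-statistics of independent variables. Replacing the variables of a multilinear form one at a time is classical \cite{KW}, and single martingales are compared with binomial and Poisson variables in \cite{Ben,KMP}. The multiscale decomposition and the Taylor subtractions come from \cite[Appendix~A]{HQ}. Approximating a process by one that is known earlier is familiar from stochastic sewing \cite{Le}. The main new point in Section~\ref{sec:graphs} is that the size of a cluster of variables depends on which of them is integrated last, and that predictability of the bracket allows this order to be changed.

\subsection{Structure of the article}

Section~\ref{sec:setting} introduces the martingales and their integrals. Section~\ref{sec:moments} contains the bounds for general kernels, and Section~\ref{sec:graphs} the criterion for graphs. In Section~\ref{sec:appl} we give the counterexample and work out a diagram of the $\Phi^4_3$ model.

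\subsection{Notation}

We write $\E_pX=\E[|X|^p]^{1/p}$ and $[m]=\{1,\dots,m\}$. Each point of $\Lambda_\eps=\eps\Z^d$ has mass $\eps^d$, and $\mathrm dz$ is the product of this measure with Lebesgue measure on $\CD=\R\times\Lambda_\eps$. The Lebesgue norms on both spaces are denoted by $\|\cdot\|_q$. In Sections~\ref{sec:setting} and~\ref{sec:moments} the lattice may be replaced by any countable set, such as a discrete torus. The letter $L$ stands for a universal constant, and a dyadic number is an integer power of $2$. Statements in \cite{GMW} are quoted from the arXiv version.

\section{Martingales and their multiple integrals}\label{sec:setting}

\subsection{The class of martingales}

Fix $\delta>0$ and a filtration $(\FF_t)_{t\in\R}$ satisfying the usual conditions. For $x\in\Lambda_\eps$ let $\mathbb M(\cdot,x)$ be a process whose increments after any given time form a c\`adl\`ag square-integrable martingale. For finitely supported $f$ put $M_t(f)=\eps^d\sum_xf(x)\mathbb M(t,x)$. We write $M\in\MM$ if the following holds.

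\begin{assumption}\label{a:M}
For every finitely supported $f$, almost surely,
\[
\mathrm d\langle M(f)\rangle_t\le\|f\|_2^2\dd t,\qquad \sup_t|\Delta_tM(f)|\le\delta\|f\|_\infty .
\]
\end{assumption}

After division by a constant, the martingales of \cite[Assumption~1]{GMW} belong to $\MM$, with $\delta$ proportional to the quantity $\eps^{d+\mathbf k}$ of that paper. White noise belongs to every $\MM$. Correlated sites and simultaneous jumps are allowed. In particular, the periodic extension of a noise on the torus is covered on bounded sets, again after division by a constant.

Let $\Pi$ be a Poisson point process on $\CD$ with intensity $\delta^{-2}\mathrm dz$. The \emph{symmetric Poisson noise} $P$ puts mass $\delta\zeta_z$ at each $z\in\Pi$, where the $\zeta_z$ are independent uniform signs. The \emph{compensated Poisson noise} is $\delta(\Pi-\delta^{-2}\mathrm dz)$. Both lie in $\MM$, and both are of the type considered in \cite{GMW}.

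Let $G$ be a square-integrable predictable process on $\CD$, with values in a Euclidean space and support in a fixed bounded set, and let $X_t=\int_{s\le t}G\dd M$. Outside one null set Assumption~\ref{a:M} holds for all $f$ at once. Hence
\begin{equation}\label{eq:basic}
\mathrm d\langle X\rangle_t\le\|G(t,\cdot)\|_2^2\dd t,\qquad|\Delta_tX|\le\delta\|G(t,\cdot)\|_\infty .
\end{equation}
The next lemma interpolates between these bounds. We denote by $X^c$ the continuous martingale part of $X$.

\begin{lemma}\label{lem:trunc}
Let $U\in C^2(\R_+)$ satisfy $U(0)=U'(0)=0$, with $U''$ non-negative and non-decreasing. Then the compensator of $\frac12U''(0)\langle X^c\rangle_t+\sum_{s\le t}U(|\Delta_sX|)$ has a density in $t$ bounded by $\delta^{-2}\eps^d\sum_xU(\delta|G(t,x)|)$.
\end{lemma}

\begin{proof}
The claim is equivalent to the corresponding inequality between expected integrals of non-negative predictable processes, so it is preserved under mixtures. Since
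\[
U(y)=\tfrac12U''(0)y^2+\tfrac12\int_{(0,\infty)}(y-b)_+^2\dd U''(b),
\]
it suffices to treat $y^2$, and $(y-b)_+^2$ with no continuous term. The first case is \eqref{eq:basic}. For the second, let $G^b=G\,(1-b/(\delta|G|))_+$ and let $X^b$ be its integral. As $|G-G^b|\le b/\delta$, we have $|\Delta X-\Delta X^b|\le b$, and so $(|\Delta X|-b)_+^2\le|\Delta X^b|^2$. The compensator is thus dominated by $\langle X^b\rangle$, whose density is at most $\delta^{-2}\eps^d\sum_x(\delta|G(t,x)|-b)_+^2$.
\end{proof}

\subsection{Multiple integrals}

An \emph{integrator} is an expression $Z=\alpha M+\beta C\dd z$, where $\alpha,\beta\ge0$, $M\in\MM$, and $C$ is predictable with $|C|\le1$. Let $Z_1,\dots,Z_m$ be integrators. They may be dependent, or equal.

A \emph{kernel} is a bounded measurable function $F$ on $\CD^m$ with bounded support. We write its variables as $z_i=(s_i,x_i)$. It is \emph{ordered} if it vanishes unless $s_1<\dots<s_m$. It is \emph{simple} if it is a linear combination of indicators of sets $B_1\times\dots\times B_m$, where $B_i=(a_i,b_i]\times\{x_i\}$ and the $m$ time intervals are disjoint.

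For such an indicator set $J(F)=\prod_iZ_i(B_i)$, and extend linearly. Splitting according to the order of the times writes $J(F)$ as a sum of $m!$ iterated It\^o integrals. Hence $\E_2J(F)\lesssim\|F\|_2$ on any fixed bounded set, and $J$ extends by continuity to all kernels. Let $J_t(F)$ be the c\`adl\`ag version of $J(F\one_{\max s_i\le t})$. For ordered $F$,
\begin{equation}\label{eq:rec}
J_t(F)=\int_{s\le t}G(z)\dd Z_m(z),\qquad G(z)=J(F(\cdot,z)),
\end{equation}
with $G$ predictable. For $m=0$ we set $J(F)=F$. We write $J^M$ when all the integrators equal $M$.

\subsection{Integrators on the diagonals}

For $M\in\MM$ let $j_{s,x}=\eps^d\Delta_s\mathbb M(x)$. Put $M^{(1)}=M$, and for $n\ge2$ let $M^{(n)}$ be the measure with mass $j_{s,x}^n$ at $(s,x)$.

\begin{lemma}\label{lem:diag}
For $n\ge2$ we have $M^{(n)}=\delta^{n-1}\bar M+\delta^{n-2}C\dd z$, with $\bar M\in\MM$ and $C$ predictable, $|C|\le1$.
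\end{lemma}

\begin{proof}
By Assumption~\ref{a:M}, $\sum_x|j_{s,x}|\le\delta$, and the compensator of $\sum_sj_{s,x}^2$ has density at most $\eps^d$. So $M^{(n)}$ has a compensator $\delta^{n-2}C\dd z$ with $|C|\le1$. The martingale $\bar M(f)$ defined by the stated identity is purely discontinuous, with jumps $\delta^{1-n}\sum_xf(x)j_{s,x}^n$. These are bounded by $\delta\|f\|_\infty$. By Cauchy--Schwarz their squares are at most $\sum_xf(x)^2j_{s,x}^2$, which gives the bound on the bracket.
\end{proof}

Consider a contraction in the sense of \cite{GMW} whose components, listed in time order, have sizes $n_1,\dots,n_m$. The integral denoted there by $\mathcal I^\eps_{\gamma,\sigma}$ is $J$ applied to an ordered kernel, with $Z_i=M^{(n_i)}$. Up to constants, their labels $\diamond$ and $\triangledown$ retain only the first or only the second summand in Lemma~\ref{lem:diag}.

\section{Optimal moment bounds}\label{sec:moments}

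\subsection{Integrals in one variable}

We use the Burkholder--Rosenthal inequality with the constants of \cite[Thm.~4.1]{Pin}. If $X$ is a martingale in a Euclidean space, started at $0$, with continuous bracket and finite moments, then for $p\ge2$
\[
\E_p\sup_t|X_t|\le L\Big(\sqrt p\;\E_p\langle X\rangle_\infty^{1/2}+p\,\E_p\sup_t|\Delta_tX|\Big).
\]
The reference treats discrete time. The form above follows along refining partitions, since the sums of conditional variances converge to the bracket in $L^1$ and are bounded in every $L^q$. We bound $\sup|\Delta X|^p$ by $\sum|\Delta X|^p$ and apply Lemma~\ref{lem:trunc} with $U(y)=y^p$. For $X=\int G\dd M$ this gives
\begin{equation}\label{eq:onestep}
\E_p\sup_t|X_t|\le L\Big(\sqrt p\;\E_p\|G\|_2+p\,\delta^{1-2/p}\,\|\E_pG\|_p\Big).
\end{equation}

Call $\psi\in C^2(\R)$ \emph{admissible} if it is even, non-negative and convex, and $\psi''$ is non-decreasing on $\R_+$ with polynomial growth. The functions $|y|^p$, $p\ge2$, are admissible.

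\begin{lemma}\label{lem:compare}
Let $M\in\MM$ and let $\psi$ be admissible. For $a\in\R$, $s<t$ and finitely supported $f$,
\[
\E\big[\psi\big(a+M_t(f)-M_s(f)\big)\,\big|\,\FF_s\big]\le\E\,\psi\big(a+\sqrt2\,(P_t(f)-P_s(f))\big).
\]
\end{lemma}

\begin{proof}
Put
\[
R_a(y)=\psi(a+y)-\psi(a)-\psi'(a)y=y^2\int_0^1(1-h)\psi''(a+hy)\dd h,
\]
and let $U_a$ be the restriction of $R_{|a|}$ to $\R_+$. It satisfies the hypotheses of Lemma~\ref{lem:trunc}, and $U_a''(0)=\psi''(a)$. The integral formula shows that
\[
0\le R_a(y)\le U_a(|y|)\le\tfrac12U_a(\sqrt2|y|)\le\tfrac12\big(R_a(\sqrt2y)+R_a(-\sqrt2y)\big).
\]
The martingale $X=M(f)$ has an absolutely continuous bracket. So $\mathrm d\langle X^c\rangle_r=c_r\dd r$, and its jump measure has a compensator $\nu_r(\mathrm dy)\dd r$. By Lemma~\ref{lem:trunc}, for almost every $(r,\omega)$,
\[
\mathcal A_r\psi(a):=\frac{c_r}2\psi''(a)+\int R_a\dd\nu_r\le\frac{\eps^d}{2\delta^2}\sum_x\sum_\pm R_a\big(\pm\sqrt2\,\delta f(x)\big)=:\mathcal A\psi(a).
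\]
This holds for all rational $a$, and by continuity for all $a$.

The operator $\mathcal A$ is the generator of $Y=\sqrt2P(f)$. The function $u(r,a)=\E\psi(a+Y_t-Y_r)$ is an average of translates of $\psi$, and both operators commute with translations. Therefore $\mathcal A_ru\le\mathcal Au=-\partial_ru$. By It\^o's formula, $u(r,a+X_r-X_s)$ is a non-negative local supermartingale on $[s,t]$, hence a supermartingale. Comparing $r=s$ with $r=t$ proves the claim.
\end{proof}

\subsection{Iterated martingale integrals}

For $I\subseteq[m]$ define
\[
\|F\|_{p,I}=\Big(\int\Big(\int|F|^2\dd z_{[m]\setminus I}\Big)^{p/2}\mathrm dz_I\Big)^{1/p}.
\]

\begin{theorem}\label{thm:explicit}
Let $F$ be an ordered kernel, let $p\ge2$ and let $Z_i=M_i\in\MM$. Then
\begin{equation}\label{eq:upper}
\E_p\sup_t|J_t(F)|\le L^m\sum_{I\subseteq[m]}p^{(m+|I|)/2}\,\delta^{|I|(1-2/p)}\,\|F\|_{p,I}.
\end{equation}
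Conversely,
\begin{equation}\label{eq:lower}
\E_pJ^P(F)\ge\max_{I\subseteq[m]}\delta^{|I|(1-2/p)}\,\|F\|_{p,I}.
\end{equation}
\end{theorem}

\begin{proof}
By approximation in $L^p$ and Fatou's lemma, it suffices to prove \eqref{eq:upper} for simple kernels. We allow them values in any Euclidean space and use induction on $m$, the case $m=0$ being trivial.

Apply \eqref{eq:onestep} to \eqref{eq:rec}. We have $\|G\|_2=|J(\tilde F)|$, where the kernel $\tilde F(z_1,\dots,z_{m-1})=F(z_1,\dots,z_{m-1},\cdot)$ takes values in a finite-dimensional subspace of $L^2$. The induction hypothesis for $\tilde F$ gives the terms of \eqref{eq:upper} with $m\notin I$. The hypothesis for each $F(\cdot,z)$, followed by the $L^p$ norm in $z$, gives those with $m\in I$.

For \eqref{eq:lower}, write $J^P(F)=\delta^m\sum F(z_1,\dots,z_m)\zeta_{z_1}\cdots\zeta_{z_m}$, the sum running over tuples of distinct points of $\Pi$. As $F$ is ordered, the non-zero terms are orthogonal given $\Pi$. We use conditional Jensen, superadditivity of $y^{p/2}$, and then the Mecke formula with Jensen's inequality:
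\begin{align*}
\E|J^P(F)|^p&\ge\delta^{mp}\,\E\Big(\sum F^2\Big)^{p/2}\ge\delta^{mp}\,\E\sum_{z_I}\Big(\sum_{z_{[m]\setminus I}}F^2\Big)^{p/2}\\
&\ge\delta^{mp-2|I|-p(m-|I|)}\|F\|_{p,I}^p.\qedhere
\end{align*}
\end{proof}

The two bounds differ by a factor depending on $p$. The main result of this section identifies the worst case uniformly in $p$.

\begin{theorem}\label{thm:compare}
Let $M\in\MM$, let $\psi$ be admissible, and let $F_k$ be a kernel in $k$ variables for $0\le k\le m$. Then
\begin{equation}\label{eq:compare}
\E\,\psi\Big(\sum_kJ^M(F_k)\Big)\le\E\,\psi\Big(\sum_k2^{k/2}J^P(F_k)\Big).
\end{equation}
In particular \eqref{eq:intro} holds, and $\E_p\sup_t|J^M_t(F)|\le\frac p{p-1}2^{m/2}\,\E_pJ^P(F)$ for every kernel $F$ in $m$ variables and every $p\ge2$.
\end{theorem}

\begin{proof}
Suppose first that the kernels are simple, and take $P$ independent of the filtration. Choose times $t_0<\dots<t_n$ containing all endpoints of their intervals. Let $\xi_i$ and $\xi_i'$ be the vectors of increments of $M$ and of $\sqrt2P$ over $(t_{i-1},t_i]$, at the finitely many sites involved. The sums in \eqref{eq:compare} are $\Phi(\xi_1,\dots,\xi_n)$ and $\Phi(\xi'_1,\dots,\xi'_n)$ for one polynomial $\Phi$. It is affine in each of its $n$ arguments, because the time intervals in a simple kernel are disjoint. Set
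\[
e_i=\E\,\psi\big(\Phi(\xi_1,\dots,\xi_i,\xi'_{i+1},\dots,\xi'_n)\big).
\]
Condition on $\FF_{t_{i-1}}$ and on $\xi'_{i+1},\dots,\xi'_n$. The argument of $\psi$ becomes $a+M_{t_i}(f)-M_{t_{i-1}}(f)$ with $a$ and $f$ frozen. For a regular conditional law of $\xi_i$, Lemma~\ref{lem:compare} holds almost surely for all rational $(a,f)$, hence for all $(a,f)$. Thus $e_i\le e_{i-1}$, and $e_n\le e_0$ is \eqref{eq:compare}.

General kernels are limits of simple ones in every $L^q$, $q<\infty$. The right-hand side of \eqref{eq:compare} converges by \eqref{eq:upper}, and Fatou's lemma applies on the left. The maximal bound is Doob's inequality.
\end{proof}

\begin{remark}
A factor exponential in $m$ is needed in \eqref{eq:intro}. For $m=1$ and non-zero $F\ge0$, the compensated Poisson noise has the same even cumulants as $P$ and a positive third cumulant, so its sixth moment is strictly larger. Tensor products over disjoint time intervals raise the ratio to the power $m$.
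\end{remark}

\begin{remark}
Every moment bound for Poisson integrals now extends to $\MM$. For example, let $F$ be symmetric. For a partition $\mathcal J$ of its variables, let $\|g\|_{\mathcal J}$ be the supremum of $\int g\prod_{B\in\mathcal J}\varphi_B(z_B)$ over $\|\varphi_B\|_2\le1$. The moment inequality of Adamczak and Kutek \cite{AK}, applied on $\CD\times\{\pm1\}$, reads
\[
\E_pJ^P(F)\lesssim_m\sum_{I\subseteq[m]}\sum_{\mathcal J}p^{|I|+|\mathcal J|/2}\,\delta^{|I|}\sup_{z_I}\|F(z_I,\cdot)\|_{\mathcal J},
\]
where $\mathcal J$ runs over the partitions of $[m]\setminus I$. By Theorem~\ref{thm:compare} the same bound holds for $\sup_t|J_t^M(F)|$. The terms with $I=\varnothing$ form Lata{\l}a's two-sided Gaussian formula \cite{Lat}. Meller \cite{Mel} gives such formulas for chaoses in independent variables with regular moment growth. We do not know an explicit two-sided formula for $\E_pJ^P(F)$ that is uniform in both $p$ and $F$.
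\end{remark}

\subsection{Contracted integrals}

To an integrator $Z_i=\alpha_iM_i+\beta_iC_i\dd z$ we associate the seminorm
\[
\CN_i(g)=\beta_i\|g\|_1+\alpha_i\big(\sqrt p\,\|g\|_2+p\,\delta^{1-2/p}\|g\|_p\big).
\]
Since $\|g\|_p\le\|g\|_2^{2/p}\|g\|_\infty^{1-2/p}$ and $p^{1/p}\le2$,
\begin{equation}\label{eq:interp}
p\,\delta^{1-2/p}\|g\|_p\le2\big(\sqrt p\,\|g\|_2+p\,\delta\|g\|_\infty\big).
\end{equation}
We write $\CN_m\cdots\CN_1(F)$ for the result of applying $\CN_1$ in $z_1$, then $\CN_2$ in $z_2$, and so on. The norm $\|F\|_{L^{\mathbf q}}$ is built in the same way from $\|\cdot\|_{q_1},\dots,\|\cdot\|_{q_m}$.

\begin{theorem}\label{thm:contract}
For any integrators, any ordered kernel $F$ and any $p\ge2$,
\begin{equation}\label{eq:nested}
\E_p\sup_t|J_t(F)|\le L^m\,\CN_m\cdots\CN_1(F).
\end{equation}
In particular, if $Z_i=M^{(n_i)}$ with $M\in\MM$, then
\begin{equation}\label{eq:contract}
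\E_p\sup_t|J_t(F)|\le(Lp)^m\sum_{\mathbf q}\delta^{\sum_i(n_i-2/q_i)}\|F\|_{L^{\mathbf q}},
\end{equation}
where $\mathbf q\in\{1,2,p\}^m$ and $q_i\ne1$ whenever $n_i=1$. If $M$ is the compensated Poisson noise and $F=f_1\otimes\dots\otimes f_m$, with $f_i\ge0$ supported in successive time intervals, then $\E_pJ(F)$ is at least $2^{-m}$ times each term of this sum.
\end{theorem}

\begin{proof}
By \eqref{eq:rec}, \eqref{eq:onestep} and Minkowski's inequality, $\E_p\sup_t|J_t(F)|\le L\,\CN_m(\E_pG)$ for simple $F$. Induction and approximation give \eqref{eq:nested}. Lemma~\ref{lem:diag} and the triangle inequality give \eqref{eq:contract}.

In the last statement $J(F)$ is the product of the independent variables $M^{(n_i)}(f_i)$. For $n\ge2$ we have $M^{(n)}=\delta^n\Pi$, and $\E\,\Pi(f)^q\ge\E\,\Pi(f^q)=\delta^{-2}\|f\|_q^q$ for $1\le q\le p$. For $n=1$, the difference of two independent copies of $M$ is a sum of two independent copies of $P$. Hence $2\E_pM(f)\ge\E_pP(f)$, and \eqref{eq:lower} applies.
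\end{proof}

\begin{remark}
By \eqref{eq:interp}, the bound \eqref{eq:contract} also holds with $\mathbf q\in\{1,2,\infty\}^m$. This weaker form already implies \cite[Thm.~3.5]{GMW}. There, each $\|F\|_{L^{\mathbf q}}$ is replaced by a geometric mean of itself and larger $C^1$ norms, multiplied by a non-positive power of $\eps$. Taking $\alpha_i=0$ or $\beta_i=0$ gives \cite[Thm.~3.9]{GMW} in the same way. Unlike \eqref{eq:upper}, the bound \eqref{eq:contract} is not claimed to be two-sided for every kernel.
\end{remark}

\section{Power counting for generalised convolutions}\label{sec:graphs}

Let $N=d+2$ and $\|(t,x)\|=|t|^{1/2}+|x|$. For a multi-index $k$, we denote by $|k|$ its parabolic degree. We fix a dyadic scale $\ee\in[\eps,1]$ and put $|z|_\ee=\|z\|\vee\ee$. A ball of radius $\rho\ge\eps$ in $\CD$ has measure comparable to $\rho^N$.

\subsection{Graphs, kernels and integrators}

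We work directly with the contracted graph. This is a finite directed multigraph without loops, with vertex set $\V$. Each edge $e=(e_-,e_+)$ has a label $(a_e,r_e)\in\R_+\times\Z$. There are two distinguished vertices $\star$ and $v_\star$, and two disjoint sets $\Gamma,D\subseteq\V\setminus\{\star,v_\star\}$. The variables in $\Gamma$ will be integrated against martingales, and those in $D$ against diagonal measures. The vertices outside $\Gamma\cup D\cup\{\star\}$ are called \emph{inner}.

\begin{assumption}\label{a:graph}
Edges containing $\star$ have $r_e=0$. If $r_e<0$, then $e_+$ is inner, no other edge joins $e_-$ and $e_+$, and $e$ meets no other edge $e'$ with $r_{e'}<0$. Every vertex is joined to $\star$ or $v_\star$ by a path on which all edges with $r_e>0$ point towards that end.
\end{assumption}

The last condition makes the integrand below compactly supported. Fix $R\ge1$ and $\bar q=\sum_e(|r_e|+2)$.

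\begin{assumption}\label{a:kernels}
Each $K_e$ is smooth on $\R^{d+1}$, is supported in $\{\|z\|\le R\}$, and satisfies $|\partial^kK_e(z)|\le R|z|_\ee^{-a_e-|k|}$ for $|k|\le\bar q$. If $r_e<0$, then $K_e=\sum_\rho K_{e,\rho}$ over dyadic $\rho\in[\ee,R]$. Here $K_{e,\rho}$ obeys the same bounds, is supported in $\{\rho/R\le|z|_\ee\le\rho\}$, and satisfies $\int_\CD z^kK_{e,\rho}(z)\dd z=0$ for $|k|<|r_e|$. The test function $\varphi$ is smooth and supported in the unit ball, with $|\partial^k\varphi|\le R$ for $|k|\le\bar q$.
\end{assumption}

Put $\varphi^\lambda(t,x)=\lambda^{-N}\varphi(t/\lambda^2,x/\lambda)$ and
\[
\hat K_e(x,y)=K_e(y-x)-\sum_{|k|<r_e}\frac{y^k}{k!}\,\partial^kK_e(-x),\qquad x,y\in\R^{d+1}.
\]
With $z_\star=0$, the generalised convolution is the following kernel in the variables $(z_v)_{v\in\Gamma\cup D}$:
\begin{equation}\label{eq:conv}
\CK^\lambda=\int\varphi^\lambda(z_{v_\star})\prod_e\hat K_e(z_{e_-},z_{e_+})\prod_{v\text{ inner}}\mathrm dz_v .
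\end{equation}
The assumption on the integrators depends on a parameter $\theta\in[0,N/2]$.

\begin{assumption}\label{a:theta}
We have $Z_v=M_v$ for $v\in\Gamma$ and $Z_v=\delta M_v+C_v\dd z$ for $v\in D$, where $M_v\in\MM$ and $C_v$ is predictable with $|C_v|\le1$. For each dyadic $r\in[\ee,1]$ there is a process $C_v^r$ such that $|C_v-C_v^r|\le r^\theta$ and $(t,x)\mapsto C_v^r(t+r^2,x)$ is predictable.
\end{assumption}

In words, $C_v$ is known up to an error $r^\theta$ a time $r^2$ in advance. For $\theta=0$ one can always take $C^r_v=0$. By Lemma~\ref{lem:diag}, this case covers all contractions: a component of size $n\ge2$ gives a vertex of $D$ and a prefactor $\delta^{n-2}$, or, if it is renormalised, a vertex of $\Gamma$ and a prefactor $\delta^{n-1}$. A value $\theta>0$ is available if $C_v$ is within $\ee^\theta$ of a deterministic function, or if $|C_v(t,x)-C_v(t-r^2,x)|\le r^\theta$ for $r\ge\ee$.

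For $A\subseteq\V$ with $|A|\ge2$ we define
\[
\omega(A)=N\big(|A\setminus\{\star\}|-\tfrac12|A\cap\Gamma|\big)-\chi(A),\qquad a(A)=\sum_ea_e(A),\qquad\deg A=\omega(A)-a(A).
\]
Here $\chi(A)=0$ if $\star\in A$, and otherwise
\[
\chi(A)=\begin{cases}N&\text{if $A$ does not meet $\Gamma$},\\ N/2&\text{if $A$ meets $\Gamma$ but not $D$},\\ N-\theta&\text{if $A$ meets both $\Gamma$ and $D$}.\end{cases}
\]
Sets of the third kind are called \emph{mixed}. The edge weights are
\[
a_e(A)=\begin{cases}a_e+(r_e\wedge0)&\text{if }A=\{e_-,e_+\},\\ a_e&\text{if }A\supsetneq\{e_-,e_+\},\\ a_e+r_e-1&\text{if }r_e>0,\ \{\star,e_-\}\subseteq A,\ e_+\notin A,\\ -r_e&\text{if }r_e>0,\ \{\star,e_+\}\subseteq A,\ e_-\notin A,\\ 0&\text{otherwise}.\end{cases}
\]
The power-counting conditions are
\begin{align}
\deg A&>0&&\text{for all $A\subseteq\V$ with $|A|\ge2$},\label{eq:P1}\\
\deg A&>\deg\V&&\text{for all $A$ with $\{\star,v_\star\}\subseteq A\subsetneq\V$}.\label{eq:P2}
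\end{align}
Finally, set $\nu=\deg\V-N$ and $\kappa=\delta\ee^{-N/2}$, and let
\[
B_p=p^{|\Gamma|/2}(1+\sqrt p\,\kappa)^{|\Gamma|+2|D|}.
\]

\begin{theorem}\label{thm:graph}
Let the graph satisfy Assumption~\ref{a:graph} and let $\theta\in[0,N/2]$. The constants below depend only on the labelled graph, $d$, $R$ and $\theta$.
\begin{enumerate}
\item[(a)] Suppose that \eqref{eq:P1} and \eqref{eq:P2} hold. Then under Assumptions~\ref{a:kernels} and~\ref{a:theta}, for all $p\ge2$ and $\lambda\in[\eps,1]$,
\begin{equation}\label{eq:graph}
\E_p\sup_t|J_t(\CK^\lambda)|\lesssim B_p\,(\lambda\vee\ee)^\nu .
\end{equation}
\item[(b)] Suppose that all $r_e$ vanish and that \eqref{eq:P1} or \eqref{eq:P2} fails. Then for all small $\ee$ there are $\lambda\in[\ee,1]$ and data satisfying Assumptions~\ref{a:kernels} and~\ref{a:theta}, with continuous martingales, such that
\[
\E_2J(\CK^\lambda)\gtrsim|\log\ee|^{1/2}\lambda^\nu .
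\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}, after two lemmas.

\begin{remark}
The exponent $\nu$ is the $\nu_\gamma$ of \cite{GMW}. The bound \eqref{eq:graph} is uniform in $\eps$ up to and including the critical jump size $\delta\asymp\ee^{N/2}$. The proof shows that vertices of $D$ with $M_v=0$ need not be counted in $B_p$. The restriction $\lambda\ge\eps$ ensures that $\varphi^\lambda$ has bounded mass on the lattice.

For $\theta=N/2$ our conditions are those of \cite[Assumption~3]{GMW}, provided that $\star$ is not counted in the cardinality in its third item and that edges of both orientations are added in its first. For smaller $\theta$, only the conditions on mixed sets become stronger.
\end{remark}

\subsection{Multiscale decomposition}

We first turn the renormalisations into a pointwise bound. For an edge $e$ write $x=z_{e_-}$, $y=z_{e_+}$ and $d_e=\min_{v\notin e}|z_v-x|_\ee$, and define
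\[
W_e=|y-x|_\ee^{-a_e}\times\begin{cases}1&\text{if }r_e=0,\\ (1\wedge|y|_\ee/|x|_\ee)^{r_e}\,(1\vee|y|_\ee/|x|_\ee)^{a_e+r_e-1}&\text{if }r_e>0,\\ (1\wedge|y-x|_\ee/d_e)^{|r_e|}&\text{if }r_e<0.\end{cases}
\]

\begin{lemma}\label{lem:pointwise}
Let $\bar\lambda=\lambda\vee\ee$. The integrand in \eqref{eq:conv} can be replaced, without changing $\CK^\lambda$, by a measurable function $H$ supported in a fixed bounded set and satisfying
\[
|H|\lesssim\bar\lambda^{-N}\one_{\|z_{v_\star}\|\le2\bar\lambda}\prod_eW_e .
\]
\end{lemma}

\begin{proof}
We use the following form of Taylor's formula \cite[Prop.~A.1]{Hai}. After subtracting from $f(y)$ its Taylor terms at $0$ of parabolic degree less than $r$, what remains is a linear combination of terms with $r\le|l|\le r+1$, each equal to $y^l$ times an average of $\partial^lf$ over points $y'$ with $\|y'\|\le\|y\|$.

\emph{Step 1.} For $r_e\ge0$ we claim that, for the orders of derivatives used below,
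\begin{equation}\label{eq:deriv}
|\partial_x^j\partial_y^k\hat K_e(x,y)|\lesssim W_e\,(|x|_\ee\wedge|y-x|_\ee)^{-|j|}\,(|y|_\ee\wedge|y-x|_\ee)^{-|k|}.
\end{equation}
This is clear for $r_e=0$. Let $r_e>0$. If $|y|_\ee<|x|_\ee/2$, then $|y-x|_\ee\asymp|x|_\ee$, and Taylor's formula gives the bound $|y|_\ee^{r_e-|k|}|x|_\ee^{-a_e-r_e-|j|}$. Otherwise we estimate the terms of $\hat K_e$ separately. The first gives $|y-x|_\ee^{-a_e-|j|-|k|}$ and the others give $|y|_\ee^{r_e-1-|k|}|x|_\ee^{1-a_e-r_e-|j|}$. Both are of the required size, since now $|y-x|_\ee\le3|y|_\ee$.

\emph{Step 2.} Call $e$ negative if $r_e<0$, with head $e_+$ and tail $e_-$. Expand $K_e=\sum K_{e,\rho_e}$ for each negative edge. Only boundedly many terms are non-zero at any point, so we may fix the scales $\rho_e$. Each head then lies within $\rho_e$ of its tail.

List the negative edges by decreasing $\rho_e$. Going through the list, declare $e$ \emph{isolated} if $\|z_v-z_{e_-}\|\ge8\rho_e$ for all $v\notin e$, leaving out of this test the heads of later edges and of earlier isolated edges. Split the integral according to the set $S$ of isolated edges. By construction, the indicator $I_S$ of the corresponding region does not depend on the heads of edges in $S$.

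For $e\notin S$ we have $d_e\le8\rho_e$, so $|K_{e,\rho_e}|\lesssim W_e$. For $e\in S$ we have $d_e\ge7\rho_e$. Indeed, if the head of $e'$ was left out of the test for $e$, then the two tails are at least $8(\rho_e\vee\rho_{e'})$ apart.

\emph{Step 3.} Let $G=\varphi^\lambda(z_{v_\star})\prod_{r_e\ge0}\hat K_e$. For $e\in S$, let $T_e$ take the Taylor polynomial of degree less than $|r_e|$ in the variable $z_{e_+}$ at the point $z_{e_-}$. We replace $G$ by $\prod_{e\in S}(1-T_e)G$. Each added term is a polynomial in some head $z_{e_+}$, and the only other factor depending on that variable is $K_{e,\rho_e}$. So the added terms integrate to zero. Let $H$ be the sum of the resulting integrands over the scales and over $S$.

Moving the heads of $S$ within distance $\rho_e$ of their tails changes all distances occurring in \eqref{eq:deriv} by bounded factors. By \eqref{eq:deriv}, a derivative of degree $|k|$ of a kernel in the head of $e\in S$ therefore costs a factor $d_e^{-|k|}$.

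The same is true of the test function. Suppose that $v_\star$ is the head of $e\in S$ and that the term is non-zero. Then $7\rho_e\le d_e\le\|z_{e_-}\|\le\lambda+\rho_e$. This gives $\lambda\ge6\rho_e$, $d_e\le2\lambda$ and $\|z_{v_\star}\|\le2\lambda$.

Taylor's formula now yields a factor $(\rho_e/d_e)^{|r_e|}$ for every $e\in S$. This proves the lemma for $\lambda\ge\ee$.

If $\lambda<\ee$, the inequality $\lambda\ge6\rho_e$ is impossible. Hence $|H|\lesssim|\varphi^\lambda(z_{v_\star})|\prod W_e$. We then replace $H$, on the ball $\|z_{v_\star}\|\le\ee$, by its average in $z_{v_\star}$ over that ball. The $W_e$ vary there by bounded factors, and $\|\varphi^\lambda\|_1\lesssim1$ because $\lambda\ge\eps$.
\end{proof}

Next we split the configurations $(z_v)_{v\in\V}$ into sectors. Starting from singletons, repeatedly merge the two closest sets, breaking ties by a fixed rule. The merged sets, called \emph{clusters}, form a binary tree $\CT$ with root $\V$. For $A\in\CT$ let $\rho_A$ be the least dyadic number that is at least $\ee$ and at least the diameter of $\{z_v:v\in A\}$. A \emph{sector} is the set of all configurations with given $\CT$ and $(\rho_A)$.

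Put $\tau_\V=\rho_\V$, and $\tau_A=\rho_A/\rho_{A'}\le1$ if $A'$ is the parent of $A$. Then $\rho_A=\prod_{A'\supseteq A}\tau_{A'}$. Merging distances are non-decreasing, so a cluster formed at distance $h$ has diameter at most $|\V|h$. Consequently
\[
|z_u-z_v|_\ee\asymp\prod_{A\in\CT:\,u,v\in A}\tau_A\qquad(u\ne v).
\]
Insert this into the definition of $W_e$. For $r_e>0$ use that the clusters containing $\star$ are nested. For $r_e<0$ use that $|y-x|_\ee/d_e\asymp\tau_{\{e_-,e_+\}}$ when $\{e_-,e_+\}\in\CT$. We obtain, on each sector,
\begin{equation}\label{eq:W}
\prod_eW_e\lesssim\prod_{A\in\CT}\tau_A^{-a(A)}.
\end{equation}

\subsection{Bounds on one sector}

\begin{lemma}\label{lem:sector}
Consider a sector with $\rho_\V\lesssim1$. Let $H$ be supported in it, with $|H|\le1$, and let $F$ be the integral of $H$ over the inner variables. Under Assumption~\ref{a:theta}, for $\eta\in(0,1]$ and $p\ge4/\eta$,
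\[
\E_p\sup_t|J_t(F)|\lesssim_\eta B_p\,\tau_\V^{\omega(\V)}\prod_{A\in\CT\setminus\{\V\}}\tau_A^{\omega(A)-\eta}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: shifting the drifts in time.} If $\theta>0$, write $C_v=\sum_rC_{v,r}$ over dyadic $r\in[\ee,2]$, where
\[
C_{v,\ee}=C_v-C_v^\ee,\qquad C_{v,r}=C_v^{r/2}-C_v^r\quad(\ee<r\le1),\qquad C_{v,2}=C_v^1.
\]
If $\theta=0$, use the single piece $C_{v,\ee}=C_v$. In both cases $|C_{v,r}|\le2r^\theta$. Moreover $C_{v,r}(t+l_r,x)$ is predictable, with $l_\ee=0$ and $l_r=r^2/4$ for $r>\ee$.

Expand $J$ multilinearly. A term is given by the set $D'\subseteq D$ of vertices integrated against $\delta M_v$, and by a scale $r_v$ for each $v\in D\setminus D'$. Define the \emph{effective time} of $v\in D\setminus D'$ to be $s_v-l_{r_v}$, and that of $v\in\Gamma\cup D'$ to be $s_v$.

Changing variables to the effective times, both in $F$ and in the $C_{v,r_v}$, leaves the term unchanged. This is clear for kernels that are simple before and after the shift, and such kernels are dense. The shifted drifts are still predictable. We may thus split $F$ according to the order of the effective times and apply \eqref{eq:nested} to each part.

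Fix one such order, which occurs somewhere in the sector. Extend it to $\V$ by putting the inner vertices first and $\star$ last.

\emph{Step 2: the nested norm.} Let $\ell(A)$ be the last vertex of a set $A$. If $A\in\CT$ has children $A'$ and $A''$, let $v(A)$ be the earlier of $\ell(A')$ and $\ell(A'')$. By induction, $v$ maps the clusters contained in $A$ bijectively onto $A\setminus\{\ell(A)\}$. We have
\[
|H|\le\prod_{A\in\CT}\one\big\{\|z_{v(A)}-z_{\ell(A)}\|\le\rho_A\big\}.
\]
Take the norms of the right-hand side in the chosen order, using $L^1$ for the inner vertices. When the turn of $v(A)$ comes, the only remaining factor that depends on it is the indicator of a ball of radius $\rho_A$.

By \eqref{eq:interp}, a martingale variable contributes at most a constant times
\[
\sqrt p\,\rho_A^{N/2}+p\delta\le\sqrt p\,(1+\sqrt p\,\kappa)\rho_A^{N/2}.
\]
Any other variable contributes $\rho_A^N$, with an extra $r_v^\theta$ for a drift. Each $v\in D'$ carries the further factor $\delta=\kappa\ee^{N/2}\le\kappa\prod_{A\ni v}\tau_A^{N/2}$.

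Put $w_\star=0$, $w_v=N/2$ for $v\in\Gamma\cup D'$, and $w_v=N$ otherwise. The bijection above gives
\[
\prod_A\rho_A^{w_{v(A)}}=\prod_A\tau_A^{\sum_{v\in A}w_v-w_{\ell(A)}}.
\]
So the $L^p$ norm of the part under consideration is at most a constant times
\begin{equation}\label{eq:term}
B_p\prod_{v\in D\setminus D'}r_v^\theta\ \prod_{A\in\CT}\tau_A^{\omega(A)+\chi(A)-w_{\ell(A)}}.
\end{equation}

\emph{Step 3: clusters that end in a drift.} If $\star\in A$, then $w_{\ell(A)}=0=\chi(A)$. A cluster meeting $\Gamma$ cannot end in an inner vertex. Hence $w_{\ell(A)}\le\chi(A)$, unless $A$ is mixed and $\ell(A)=v\in D\setminus D'$. In this exceptional case $\chi(A)-w_{\ell(A)}=-\theta$.

An exceptional cluster contains a vertex $u\in\Gamma$, which precedes $v$. Thus $l_{r_v}\le s_v-s_u\le\rho_A^2$, and so $r_v\le2\rho_A$. The exceptional clusters ending in a given $v$ are nested. Applying the inequality to the smallest of them shows that $r_v$ is bounded by a constant times the product of their $\tau_A$.

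Let $\theta'=(\theta-\eta/2)_+$. Using the last bound on the factor $r_v^{\theta'}$, we see that \eqref{eq:term} is at most a constant times
\[
\Theta=B_p\prod_{v\in D\setminus D'}r_v^{\theta-\theta'}\ \tau_\V^{\omega(\V)}\prod_{A\ne\V}\tau_A^{\omega(A)-\eta/2}.
\]
The sums of $r_v^{\theta-\theta'}$ over $r_v$ are bounded: they are geometric if $\theta>0$ and have one term if $\theta=0$.

\emph{Step 4: the supremum in time.} Split each part once more, according to the vertex $b\in\Gamma\cup D$ with the largest true time. Steps~2 and~3 still apply. If $b\in\Gamma\cup D'$, then $J_t$ is a martingale by \eqref{eq:rec}, and Doob's inequality suffices.

Otherwise let $b=v(A)$. The increment $J_t-J_s$ is obtained by restricting $s_b$ to $(s,t]$. In Step~2 the factor $\rho_A^N$ can then be replaced by $|t-s|\rho_A^{N-2}$, so that
\[
\E_p(J_t-J_s)\lesssim\Theta\,|t-s|/\rho_A^2.
\]
By Kolmogorov's criterion, the supremum of $|J_t|$ over an interval of length $\rho_A^2$ has $L^p$ norm $\lesssim\Theta$, uniformly in $p\ge2$. The process varies only for $|t|\le\rho_\V^2$. Summing $p$-th powers over the intervals covering this range costs a factor of order
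\[
(\rho_\V/\rho_A)^{2/p}\le\prod_{A'\ne\V}\tau_{A'}^{-\eta/2}.
\]
Adding up all the parts completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}\label{sec:proof}

\emph{Part (a).} Choose $\eta\in(0,1]$ smaller than all the gaps in \eqref{eq:P1} and \eqref{eq:P2}. By Jensen's inequality we may assume $p\ge4/\eta$. Lemmas~\ref{lem:pointwise} and~\ref{lem:sector}, with \eqref{eq:W}, bound the left-hand side of \eqref{eq:graph} by a constant times
\[
B_p\,\bar\lambda^{-N}\sum_\CT\sum_\tau\tau_\V^{\deg\V}\prod_{A\in\CT\setminus\{\V\}}\tau_A^{\deg A-\eta}.
\]
The $\tau_A$ are dyadic, with $\tau_A\le1$ for $A\ne\V$ and $\prod_{A\supseteq\{\star,v_\star\}}\tau_A\lesssim\bar\lambda$. Sum over $\tau_\V$ first. Since $\deg\V>0$, this gives $\bar\lambda^{\deg\V}$ and lowers by $\deg\V$ the exponent of every other cluster containing $\star$ and $v_\star$. All exponents remain positive, so the remaining sums converge. This proves \eqref{eq:graph}.

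\medskip
\emph{Part (b).} Let $K_e(t,x)$ be a small multiple of $(t^2+|x|^4+\ee^4)^{-a_e/4}$, multiplied by a smooth non-negative cutoff equal to $1$ on $\{\|z\|\le1/2\}$. Let $\varphi$ be a small multiple of the same cutoff. The integrand $h$ in \eqref{eq:conv} is then non-negative. Take independent white noises $M_v$ for $v\in\Gamma$, with their natural filtration. For $v\in D$ take $M_v=0$ and, unless stated otherwise, $C_v=1$.

Below, $\rho$ runs over the $n\asymp|\log\ee|$ dyadic numbers in $[\ee,1/32]$. The sets
\begin{equation}\label{eq:Q}
Q_\rho=\{(t,x)\in\CD:-4\rho^2\le t<-\rho^2,\ |x|\le\rho\}
\end{equation}
are disjoint, have measure $\asymp\rho^N$, and lie in the ball of radius $3\rho$. Let $O$ be the ball of radius $1/8$ about the origin.

When all $C_v$ equal $1$, the It\^o isometry and positivity give
\begin{equation}\label{eq:iso}
\E J(\CK^\lambda)^2\ge\sum_\rho\|f_\rho\|_2^2,\qquad f_\rho=\int h\,\one_{U_\rho}\prod_{v\notin\Gamma\cup\{\star\}}\mathrm dz_v,
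\end{equation}
for any disjoint sets of configurations $U_\rho$. We distinguish three cases.

\emph{Case 1: \eqref{eq:P2} fails for $A$.} Take $\lambda=8\ee$. Define $U_\rho$ by $z_v\in Q_\ee$ for $v\in A\setminus\{\star\}$ and $z_v\in Q_\rho$ for $v\notin A$. On this set $h\gtrsim\lambda^{-N-a(A)}\rho^{a(A)-a(\V)}$. Therefore
\[
\|f_\rho\|_2\gtrsim\lambda^{\deg A-N}\rho^{\deg\V-\deg A}\gtrsim\lambda^\nu,
\]
and \eqref{eq:iso} gives the claim.

\emph{Case 2: $\deg A\le0$ for a set $A$ that is not mixed.} Take $\lambda=1$. Choose $b\in A$, with $b=\star$ if possible, and otherwise with $b\in\Gamma$ if possible. Let $k=|(A\cap\Gamma)\setminus\{b\}|$. In each instance $\deg A=N(|A|-1-k/2)-a(A)$.

Define $U_\rho$ by $z_v\in z_b+Q_\rho$ for $v\in A\setminus\{b\}$, and $z_v\in O$ for all other $v$. On this set $h\gtrsim\rho^{-a(A)}$. So $f_\rho\gtrsim\rho^{N(|A|-1-k)-a(A)}$ on a set of measure $\asymp\rho^{Nk}$. Hence $\|f_\rho\|_2\gtrsim\rho^{\deg A}\ge1$, and \eqref{eq:iso} applies again.

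\emph{Case 3: $\deg A\le0$ for a mixed set $A$.} Take $\lambda=1$, $b\in A\cap D$ and $k=|A\cap\Gamma|$. We will choose $C_b$ as a function of the noises $(M_u)_{u\in A\cap\Gamma}$. Let $Y=\prod_{v\in\Gamma\setminus A}M_v(O)$, so that $\E_2Y\asymp1$. Then
\[
\E[J(\CK^1)Y]=\int\E[C_b(z)X(z)]\dd z,
\]
where $X(z)$ is a $k$-fold Wiener integral against $(M_u)_{u\in A\cap\Gamma}$. Its kernel is obtained from $h\prod_{v\in\Gamma\setminus A}\one_O(z_v)$ by setting $z_b=z$ and integrating out the other variables not in $A\cap\Gamma$.

Let $X_\rho(z)$ be the conditional expectation of $X(z)$ given the noises on $z+Q_\rho$. It is the Wiener integral of the same kernel restricted to $(z+Q_\rho)^k$. The sets $U_\rho$ of Case~2 show that, for $z\in O$,
\[
\E_2X_\rho(z)\gtrsim\rho^{N(|A|-1-k/2)-a(A)}=\rho^{\deg A-\theta}\ge\rho^{-\theta}.
\]
Recall that the $L^1$ and $L^2$ norms are equivalent on a fixed Wiener chaos. We use predictable versions of the processes below.

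If $\theta>0$, set $C_b=(1-2^{-\theta})\sum_\rho\rho^\theta\sgn X_\rho$. Since $X_\rho(t,x)$ is $\FF_{t-\rho^2}$-measurable, Assumption~\ref{a:theta} holds with $C_b^r$ the part of the sum with $\rho\ge r$. Moreover
\[
\E[C_b(z)X(z)]=(1-2^{-\theta})\sum_\rho\rho^\theta\,\E|X_\rho(z)|.
\]
This is non-negative, and $\gtrsim n$ on $O$.

If $\theta=0$, set $C_b=\sgn\bar X$, where $\bar X(t,x)=\E[X(t,x)\,|\,\FF_t]$. The $X_\rho(z)$ are mutually orthogonal projections of $\bar X(z)$. So $\E[C_b(z)X(z)]=\E|\bar X(z)|$ is non-negative, and $\gtrsim\sqrt n$ on $O$.

In both situations Cauchy--Schwarz gives $\E_2J(\CK^1)\gtrsim\sqrt n$. \qed

\section{Application to rough brackets}\label{sec:appl}

In this section $d=3$, so that $N=5$.

\subsection{Failure of Gaussian power counting}

The lower bounds above used a separate integrator at each vertex. The same resonance occurs for a single jump martingale of the kind treated in \cite{GMW}. We use the scaling of \cite[Sec.~5]{GMW}, namely $\delta=\eps^{5/2}$ and $\ee=\eps^{3/4}$, with $\eps=2^{-4j}$.

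Consider the graph with inner vertices $u$ and $v=v_\star$, with $\Gamma=\{y\}$ and $D=\{w\}$, and with four edges
\[
y\to u,\qquad w\to u,\qquad w\to v,\qquad u\to v,
\]
all labelled $(13/4,0)$. The vertex $w$ is a contracted pair with the label $\triangledown$, so it is integrated against the density $C$ of the bracket. Here $\nu=-1/2$.

This graph satisfies \cite[Assumption~3]{GMW}. Its first three items follow from $13/4<5$ for a pair of vertices, $39/4<10$ for a triple, and $13<15$ for $\{y,w,u,v\}$. The fourth requires the edges meeting
\[
\{y\},\ \{w\},\ \{u\},\ \{y,w\},\ \{y,u\},\ \{w,u\},\ \{y,w,u\}
\]
to have total weight above $\frac52,5,5,\frac{15}2,\frac{15}2,10,\frac{25}2$ respectively. The weights are $\frac{13}4,\frac{13}2,\frac{39}4,\frac{39}4,\frac{39}4,13,13$. For $\lambda=1$, the conclusion of \cite[Thm.~4.3]{GMW} would thus be that $\E_pJ(\CK^1)$ stays bounded as $\eps\to0$. In contrast, our criterion gives $\deg\{y,w,u,v\}=\theta-1/2$.

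\begin{proposition}\label{prop:counter}
There are a fixed test function, kernels satisfying \cite[Assumption~4]{GMW}, and martingales on the torus satisfying \cite[Assumption~1]{GMW}, for which this graph has $\E J(\CK^1)\gtrsim\ee^{-1/2}$.
\end{proposition}

\begin{proof}
Let $g\ge0$ be smooth, supported in $\{1/2\le\|z\|\le9\}$ and equal to $1$ on $\{1\le\|z\|\le8\}$. Take $K_e(t,x)=\ee^{-13/4}g(t/\ee^2,x/\ee)$ for every edge. Let $\varphi\ge0$ be supported in a small ball in $\{t>0\}$, and let $O'$ be a smaller closed ball on which it is positive. For small $\eps$, neither periodicity nor negative times play any role.

Let $z_w\in O'$ and $z_y\in z_w+Q_\ee$, with $Q_\ee$ as in \eqref{eq:Q}. Integrating only over $4\ee\le\|z_u-z_w\|\le5\ee$ and $\ee\le\|z_v-z_w\|\le2\ee$ gives
\begin{equation}\label{eq:Klower}
\CK^1(z_y,z_w)\gtrsim\ee^{10-13}=\ee^{-3}.
\end{equation}

Call a site even or odd according to the parity of $x_1/\eps$. On even sites let $M=P$, so that $C=1$ there. For $z$ at an odd site, let $Q(z)$ be the even part of $z+Q_\ee$, and put
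\[
C(z)=1+\tfrac12\sgn P(Q(z)).
\]
This process is predictable. On odd sites let $M$ have atoms $\pm\delta$, each sign with intensity $C(z)\dd z/(2\delta^2)$, obtained by thinning independent Poisson processes. Then $M$ is a pure jump martingale with jumps of one size, no two sites jump together, and its bracket has density $C\le3/2$. So \cite[Assumption~1]{GMW} holds.

We have $J(\CK^1)=\int C(z)M(\CK^1(\cdot,z))\dd z$. Given the even sites, the noise on the odd sites is centred. Given their number and signs, the atoms of $P$ in $Q(z)$ are uniformly distributed. Therefore
\[
\E J(\CK^1)=\frac12\int_{\text{odd}}\frac{\E|P(Q(z))|}{|Q(z)|}\int_{Q(z)}\CK^1(z',z)\dd z'\dd z .
\]
The variable $P(Q)$ has second moment $|Q|\asymp\ee^5$ and fourth moment $3|Q|^2+\delta^2|Q|\lesssim|Q|^2$. By H\"older's inequality $\E|P(Q)|\gtrsim\ee^{5/2}$. With \eqref{eq:Klower} this proves the claim.
\end{proof}

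Here $C-1$ is centred and has range of dependence $O(\ee)$. By \cite[Lemma~2.6]{GMW} these martingales converge to a cylindrical Wiener process, so such convergence does not rule out the resonance. The example does not contradict the scaling limits in \cite{GMW2,HMW}. Their brackets have additional structure, and we have not re-examined those proofs.

\subsection{A diagram of the $\Phi^4_3$ model}

The expansion of the symbol $\mathcal I(\Psi^3)\Psi^2$ contains the following graph. Its inner vertices are $u$ and $v=v_\star$, with $\Gamma=\{y_1,y_2,y_3\}$ and $D=\{w\}$. The edges from $y_1,y_2,w$ to $u$ and from $y_3,w$ to $v$ have label $(3,0)$, and the edge $u\to v$ has label $(3,1)$.

We have $\deg\V=9/2$. Every other set containing $\star$ has degree at least $1$, and at least $5$ if it also contains $v$. A set consisting of $u,v,w$ and $j\ge1$ of the $y_i$ has degree $1+\theta-j/2$. All remaining sets have degree at least $1$. Hence \eqref{eq:P1} and \eqref{eq:P2} hold exactly when $\theta>1/2$. In that case, for $\delta\lesssim\ee^{5/2}$, Theorem~\ref{thm:graph} gives
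\[
\E_p\sup_t|J_t(\CK^\lambda)|\lesssim_p(\lambda\vee\ee)^{-1/2}
\]
uniformly in $\eps$. This covers deterministic brackets, such as that of the model in \cite[Sec.~5]{GMW}, and every bracket within $\ee^\theta$ of a deterministic one for some $\theta>1/2$.

\end{document}
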